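# QCD equation of state and thermodynamic observables: bounds beyond stability and causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the QCD pressure, the isentropic trajectories and the speed of sound outside the regime where lattice and functional results are quantitatively reliable. The best available pairwise bounds there follow from thermodynamic stability and causality. We tighten both the lower and the upper one by explicit positive integrals over the known equation of state at complex temperature and chemical potential. The only additional input is the absence of partition function zeros along a segment through the reference state. Any phase transition may occur beyond that state. At short distances the allowed window for the pressure is halved, and the mean squared speed of sound along an isentrope is at most $2c_s^2/(1+c_s^2)$ instead of 1. The bounds are benchmarked in closed form, and the underlying inequalities are shown to be sharp.

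## I. Introduction

Hydrodynamic simulations of heavy-ion collisions and neutron star mergers need the QCD equation of state (EoS) at temperatures $T$ and baryon chemical potentials $\mu$ where it is not known with controlled errors.

Lattice expansions reach $\mu/T\approx3$–$3.5$ [1]. Lu, Gao, Liu and Pawlowski [2] obtained the EoS, the isentropic trajectories and the speed of sound from the quark propagator in a minimal Dyson-Schwinger scheme, which is quantitative for $\mu/T\lesssim3$. Its successor includes the Polyakov loop background and reaches $\mu/T\lesssim4$ [3]. At larger $\mu/T$, where the critical end point (CEP) is expected, functional results are estimates.

Firm statements about this regime come from inequalities. Cohen's inequality bounds the pressure by that of isospin matter [4]. Stability and causality propagate information from a state where QCD is known to states where it is not. Komoltsev and Kurkela developed this approach at $T=0$ [5], and Gorda, Kurkela and Malik extended it to isentropes [6].

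The most general form is due to Mroczek [7]. Let $b$ be a known state and $x$ any other state, with entropy density $s$, baryon density $n$ and enthalpy density $w=\epsilon+P=Ts+\mu n$. Then $P_-\le P_x\le P_+$, where

$$
\begin{aligned}
P_-&=P_b+\tfrac12w_b(\rho_b^2-1), & \rho_b&=\frac{s_bT_x+n_b\mu_x}{w_b},\\
P_+&=P_b+\tfrac12w_x(1-\rho_x^{-2}), & \rho_x^{-1}&=\frac{s_xT_b+n_x\mu_b}{w_x}.
\end{aligned}\tag{1}
$$

As noted in [7], $P_-$ is itself a stable and causal EoS. These two principles alone therefore cannot give a better lower bound from $b$.

The pressure has further structure: it is the logarithm of a sum of positive weights that depend analytically on $1/T$ and $\mu/T$. We use this in two ways.

*(i)* We prove

$$
P_-+\rho_bT_x\,I_0\;\le\;P_x\;\le\;P_+-T_b\,I_1 .\tag{2}
$$

The corrections $I_0$ and $I_1$, defined in (11), are computed from the EoS continued from $b$. They are strictly positive at every strictly stable, subluminal state $b$ that is free of zeros in the sense of Section II B.

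*(ii)* We deduce bounds on first-order transitions, on the isentropic trajectories and on the speed of sound.

The analytic tool is Hirschman's form of the three-lines theorem [8]. Its endpoint limit is familiar from quantum information theory [9]. In the trace inequalities derived there, the boundary term that we exploit vanishes by unitarity. We also use the observation of Gavassino, Antonelli and Haskell that stability in all frames implies causality [10]. To our knowledge, (2) and its consequences are new.

Section II sets up the scheme and establishes its optimality. Section III applies it to the phase structure, and Section IV to the EoS, the isentropes and the speed of sound. Section V summarises the results and their limitations.

## II. The complex-line scheme

Consider QCD in a periodic box of volume $V$. The Hamiltonian $H$, with the vacuum energy subtracted, commutes with the momentum $\mathcal P$ along one axis and with the charge $N$ conjugate to $\mu$. We write $\beta=1/T$ and $\alpha=\mu/T$.

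We assume the standard Lorentz-covariant thermodynamic limit, see e.g. [11]. For real $\alpha$ and $\beta^0>|\beta^3|$,

$$
\frac1V\ln Z_V\to\beta^0P(\beta,\alpha),\qquad Z_V=\mathrm{tr}\,e^{-\beta^0H+\beta^3\mathcal P+\alpha N},\tag{3}
$$

with $\beta^2=(\beta^0)^2-(\beta^3)^2$.

For a frame of rapidity $\zeta$, set $\beta^0\pm\beta^3=e^{\pm\zeta}\beta^\pm$ and $v=\tanh\zeta$. Then $\beta^2=\beta^+\beta^-$ and

$$
\frac{\ln Z_V}{V\cosh\zeta}\to\tfrac12\left[(1+v)\beta^++(1-v)\beta^-\right]P .\tag{4}
$$

The right-hand side tends to $\beta^+P$ for $\zeta\to\infty$.

### A. Partition function along a complex line

Choose $\rho>0$, which fixes a relative boost between $b$ and $x$. We join the two states by

$$
\beta^\pm(z)=\beta_b+z\,(\beta_x\rho^{\mp1}-\beta_b),\qquad\alpha(z)=\alpha_b+z\,(\alpha_x-\alpha_b).\tag{5}
$$

For real $z\in[0,1]$ we define

$$
\psi(z)=\beta^+(z)\,P\Big(\sqrt{\beta^+(z)\beta^-(z)},\,\alpha(z)\Big).\tag{6}
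$$

For $\rho=1$ we have $\psi=\beta P$, and one may set $\zeta=0$ throughout instead of taking $\zeta\to\infty$.

Let $F(z)$ be $Z_V$ on the line (5). Since $H$, $\mathcal P$ and $N$ commute, $F(z)=\sum_jc_je^{a_jz}$ with $c_j>0$ and real $a_j$. Hence $F$ is holomorphic in the strip $0<\mathrm{Re}\,z<1$, and bounded and continuous on its closure. It also has the ridge property $|F(z)|\le F(\mathrm{Re}\,z)$.

The ratio $F(iy)/F(0)$ is the characteristic function of a conserved quantity in the Gibbs state $b$. Its decay rate is

$$
g(y)=\liminf_{\zeta\to\infty}\,\liminf_{V\to\infty}\frac{1}{V\cosh\zeta}\ln\frac{F(0)}{|F(iy)|}\;\ge0 .\tag{7}
$$

For any function with these analytic properties and $0<\theta<1$, Hirschman's lemma [8] states

$$
\ln|F(\theta)|\le\int_{-\infty}^\infty\!dy\,\big[k_\theta(y)\ln|F(iy)|+k_{1-\theta}(y)\ln|F(1+iy)|\big].\tag{8}
$$

Here

$$
k_\theta(y)=\frac{\sin\pi\theta}{2(\cosh\pi y-\cos\pi\theta)}
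$$

is the Poisson kernel of the strip, with $\int k_\theta\,dy=1-\theta$. The function $F$ may have zeros in the strip.

In (8) we insert $|F(1+iy)|\le F(1)$ and obtain

$$
(1-\theta)\ln F(0)+\theta\ln F(1)-\ln F(\theta)\ge\int dy\,k_\theta(y)\ln\frac{F(0)}{|F(iy)|}.
$$

We divide by $V\cosh\zeta$ and send first $V$ and then $\zeta$ to infinity. The left-hand side converges by (4). The integrand on the right is non-negative, so Fatou's lemma gives

$$
(1-\theta)\psi(0)+\theta\psi(1)-\psi(\theta)\ge\int dy\,k_\theta(y)\,g(y).\tag{9}
$$

In particular $\psi$ is convex and has one-sided derivatives.

Now divide (9) by $\theta$ and let $\theta\to0$. Likewise, divide by $1-\theta$ and let $\theta\to1$. Fatou's lemma then yields

$$
\psi(1)-\psi(0)-\psi'(0)\ge I_0,\tag{10a}
$$

$$
\psi(0)-\psi(1)+\psi'(1^-)\ge I_1,\tag{10b}
$$

with

$$
I_0=\frac\pi4\int_{-\infty}^{\infty}\frac{g(y)\,dy}{\sinh^2(\pi y/2)},\qquad I_1=\frac\pi4\int_{-\infty}^{\infty}\frac{g(y)\,dy}{\cosh^2(\pi y/2)} .\tag{11}
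$$

We take $P$ to be differentiable at $b$, whereas $x$ may lie on a first-order line. The densities of each phase coexisting at $x$ define a subgradient of $\psi$, which is at least $\psi'(1^-)$. Thus (10b) holds for every such phase.

Equations (9) and (10) rest on (3) alone, and they remain true if $g$ is replaced by any lower bound.

### B. Input from the known regime

We call $b$ *regular up to height $Y$* if, for all large $\zeta$, the function $F$ has no zeros in a $V$-independent rectangle $|\mathrm{Re}\,z|<\delta$, $|\mathrm{Im}\,z|<Y$. The width $\delta>0$ may be arbitrarily small.

In this case the argument of Yang and Lee [12] applies. The functions $V^{-1}\ln F$ are holomorphic in the rectangle, and the ridge property bounds their real parts from above. They converge on the real axis, so by Vitali's theorem they converge throughout the rectangle. With (4) we obtain

$$
g(y)=\psi(0)-\mathrm{Re}\,\psi(iy),\qquad|y|<Y,\tag{12}
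$$

where $\psi(iy)$ is the analytic continuation of the known EoS. For $|y|\ge Y$ we use $g\ge0$. The gain depends only on the height $Y$, and the nearest phase transition may lie arbitrarily close to $b$.

For $T_x=T_b=T$ and $\rho=1$, with $L=(\mu_x-\mu_b)/T$, equation (12) becomes

$$
g(y)=\int_0^{yL}d\tau\;\mathrm{Im}\,n(T,\mu_b+iT\tau).\tag{13}
$$

In the scheme of [2], this requires only the trace of the quark propagator that gives the density, evaluated at complex $\mu$.

Partial information also suffices. Let $M$ be at least as large as both $\sup_{|y|<Y}|\psi''''(iy)|$ and $12\psi''(0)/Y^2$. Taylor's theorem gives

$$
g(y)\ge\tfrac12\psi''(0)\,y^2-\tfrac1{24}My^4
$$

for $|y|<Y$. For $|y|\ge Y$ the right-hand side is not positive, so the inequality holds everywhere. The moments of the kernels follow by expanding (15) below, and we find

$$
I_0\ge\frac{\psi''(0)}3-\frac M{45},\qquad I_1\ge\frac{\psi''(0)}6-\frac{7M}{360}.\tag{14}
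$$

### C. Benchmark and optimality

An ideal Boltzmann gas with any particle spectrum has $\psi(z)=\int\nu(da)\,e^{az}$ with a positive measure $\nu$. For $Y=\infty$ its input is $g(y)=\int\nu(da)(1-\cos ay)$.

With $z=X+iy$, the bounded harmonic function in the strip with boundary values $\cos ay$ and $0$ is $\cos ay\,\sinh[a(1-X)]/\sinh a$. Therefore

$$
\int dy\,k_\theta(y)\cos ay=\frac{\sinh[a(1-\theta)]}{\sinh a}.
$$

The limits $\theta\to0$ and $\theta\to1$ give

$$
I_0=\int\nu(da)\,(a\coth a-1),\qquad I_1=\int\nu(da)\Big(1-\frac a{\sinh a}\Big).\tag{15}
$$

Consequently, whatever happens beyond $b$,

$$
\psi(1)\ge\int\nu(da)\,f(a),\qquad\psi'(1^-)\ge\int\nu(da)\,a\Big(1+\tanh\frac a2\Big),\tag{16}
$$

where $f(a)=a+a\coth a>0$. Convexity alone gives $1+a$ in place of $f(a)$, and it misses the $\tanh$ term.

These inequalities are sharp. For $\nu$ of compact support, define $U=\int\nu(da)\,U_a$ with

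$$
U_a(X+iy)=\begin{cases}
e^{aX}\cos ay, & X\le0,\\[2pt]
\dfrac{\sinh[a(1-X)]}{\sinh a}\cos ay+Xf(a), & 0\le X\le1,\\[8pt]
Xf(a)+(X-1)\dfrac a{\sinh a}, & X\ge1 .
\end{cases}\tag{17}
$$

This function is continuous, and it is harmonic in each of the three regions. The derivative $\partial_XU_a$ jumps by

- $f(a)(1-\cos ay)\ge0$ at $X=0$,
- $(a/\sinh a)(1+\cos ay)\ge0$ at $X=1$.

Hence $U$ is subharmonic, as a limit of $V^{-1}\ln|F|$ must be. The coefficient of $\cos ay$ is non-negative, so $U$ has the ridge property. It reproduces the input for $X\le0$, and it gives equality in both parts of (16), and hence in (10a) and (10b).

For a single exponent $a>0$, the function $U$ is realised by actual positive weights. Bergweiler and Eremenko [13] consider subharmonic functions of a variable $\lambda$ that have logarithmic growth, are symmetric under conjugation and obey $U(\lambda)\le U(|\lambda|)$. They prove that every such function is a limit of normalised log-moduli of polynomials with positive coefficients. The convergence is pointwise on the positive axis, and the upper limit is at most $U$ everywhere. This applies to (17) with the fugacity $\lambda=e^{az}$.

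Thus positivity and the data on a given line cannot yield better inequalities than (10). We do not claim optimality when several lines are combined.

## III. QCD phase structure

For $\rho=1$ we have $\psi'=(\alpha_x-\alpha_b)\,n-(\beta_x-\beta_b)\,\epsilon$. The sum of (10a) and (10b) is then

$$
(\alpha_x-\alpha_b)(n_x-n_b)-(\beta_x-\beta_b)(\epsilon_x-\epsilon_b)\ge I_0+I_1 .\tag{18}
$$

Stability alone gives zero on the right. The inequality holds at the CEP and for every phase on a first-order line.

We obtain upper bounds from one empirical fact: the vacuum remains the ground state up to $\mu_0\approx923$ MeV, so $P(T=0,\mu_0)=0$. Choose $x$ with $\beta_x=\beta_b+t$ and $\alpha_x=\alpha_b+\mu_0t$, where $t>0$. In the $(T,\mu)$ plane, $x$ then lies on the straight line from $b$ to $(0,\mu_0)$.

On this line $\psi(z)/z\to0$ for $z\to\infty$. Since $\psi$ is convex, it is non-increasing. Its slope is $-tq$, where $q=\epsilon-\mu_0n$.

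We apply (9) to the longer interval $0\le z\le\Lambda$ with $\theta=1/\Lambda$, and use $\psi(\Lambda)\le\psi(0)$. For $\Lambda\to\infty$ we have $\Lambda^{-1}k_{1/\Lambda}(y/\Lambda)\to1/[\pi(1+y^2)]$. Fatou's lemma and (18) then give

$$
\frac{P_x}{T_x}\le\frac{P_b}{T_b}-\frac1\pi\int\frac{g(y)\,dy}{1+y^2},\qquad0\le q_x\le q_b-\frac{I_0+I_1}t .\tag{19}
$$

The first inequality needs no information on the densities at $x$. The second limits the discontinuity of $\epsilon-\mu_0n$ across any first-order transition at $x$.

For hadron gas input with $Y=\infty$, all exponents satisfy $a\le0$. The first bound then equals the gas pressure at $x$, because $\pi^{-1}\int dy\,\cos ay/(1+y^2)=e^{a}$. The second is at most twice the gas value of $q_x$, because $1+\tanh(a/2)\le2e^a$. Both decay exponentially in $t$, whereas the corresponding convexity bounds are constant.

The CEP of [2], $(T,\mu)=(108.5,567)$ MeV, lies on such a line. That line enters the regime $\mu/T\le3$ at about $(147,441)$ MeV.

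## IV. Equation of state of QCD

We now prove (2). From $\partial_\beta P|_\alpha=-w/\beta$ and $\partial_\alpha P|_\beta=n/\beta$, the gradient of $\beta^+P$ is

$$
(\partial_{\beta^+},\partial_{\beta^-},\partial_\alpha)\,\beta^+P=\Big(P-\frac w2,\;-\frac w2\frac{\beta^+}{\beta^-},\;n\sqrt{\frac{\beta^+}{\beta^-}}\Big).\tag{20}
$$

The ratio $\beta^-/\beta^+$ equals 1 at $b$ and $\rho^2$ at $x$. We insert (5), use $s=\beta w-\alpha n$, and complete the squares:

$$
\begin{aligned}
\psi(1)-\psi(0)-\psi'(0)&=\frac{\beta_x}\rho\Big[P_x-P_-+\frac{w_b}2(\rho-\rho_b)^2\Big],\\
\psi(0)-\psi(1)+\psi'(1)&=\beta_b\Big[P_+-P_x+\frac{w_x}2(\rho^{-1}-\rho_x^{-1})^2\Big].
\end{aligned}\tag{21}
$$

With (10) we obtain, for every $\rho>0$,

$$
\begin{aligned}
P_x&\ge P_--\frac{w_b}2(\rho-\rho_b)^2+\rho\,T_x\,I_0(\rho),\\
P_x&\le P_++\frac{w_x}2(\rho^{-1}-\rho_x^{-1})^2-T_b\,I_1(\rho).
\end{aligned}\tag{22}
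$$

The choice $\rho=\rho_b$ in the first line and $\rho=\rho_x$ in the second gives (2). For $g=0$ we recover (1). The causality bounds are therefore plain convexity in a light-like frame.

To show that the improvement is strict, we expand the first line of (21) about $b$. Let $\delta=(\delta T,\delta\mu)$ and $\delta\rho$ be the $z$-derivatives of $(T,\mu)$ and $\sqrt{\beta^-/\beta^+}$ at $z=0$. Let $\mathcal H$ be the Hessian of $P(T,\mu)$ at $b$, and set $\delta P=s_b\delta T+n_b\delta\mu$. Then

$$
T_b\,\psi''(0)=\mathcal H(\delta,\delta)-\frac{\delta P^2}{w_b}+w_b\Big(\delta\rho-\frac{\delta P}{w_b}\Big)^2 .\tag{23}
$$

The isentropic speed of sound at $b$, as used in [2], obeys $w_bc_s^2=(s_b,n_b)\,\mathcal H^{-1}(s_b,n_b)^{\mathsf T}$. The Cauchy-Schwarz inequality then gives

$$
\delta P^2\le w_bc_s^2\,\mathcal H(\delta,\delta),\qquad T_b\,\psi''(0)\ge(1-c_s^2)\,\mathcal H(\delta,\delta).\tag{24}
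$$

If $\mathcal H>0$, $c_s<1$ and $x\ne b$, it follows that $\psi''(0)>0$. By (12), $I_0$ and $I_1$ are then positive for any $Y>0$. This holds for each regular $b$, so the bounds also improve after optimisation over such states.

The size of the gain is universal at short distances. Let $d$ be the length of the displacement in (5), and keep the zero-free imaginary extent at $b$ fixed. Then $Y\propto1/d$ and $M=O(d^4)$ in (14).

To leading order, the smooth continuation of the input lies a distance $T_b\psi''(0)/2$ from each of $P_\pm$. Equation (2) removes two thirds of the lower gap and one third of the upper gap, and so halves the window.

We next evaluate two inputs in closed form at finite distance.

*Nucleon gas, compressed at fixed $T$.* We take $\rho=1$, $Y=\infty$ and $\psi\propto e^{Lz}$, with $L=(\mu_x-\mu_b)/T$. Equation (16) gives

$$
\frac{P_x}{P_b}\ge L+L\coth L,\qquad\frac{n_x}{n_b}\ge1+\tanh\frac L2 .\tag{25}
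$$

For $m_N/T\ge6$ we have $w_b\ge(m_N/T+5/2)P_b\ge8.5\,P_b$. The causality bound from the same state is therefore at most $1+L+L^2/17$.

| $L$ | $P_-/P_b$ | pressure bound (25) | density bound (25) | gas value $e^L$ |
|---|---|---|---|---|
| 1 | $\le2.06$ | 2.31 | 1.46 | 2.72 |
| 2 | $\le3.24$ | 4.07 | 1.76 | 7.39 |

*Conformal plasma, cooled at fixed $\mu/T$.* Here $P\propto T^4$ on the input segment and $\rho_b=T_x/T_b$. With $\Delta=T_b^2/T_x^2-1$, the line (5) has $\beta^-=\beta_b$ and $\beta^+=\beta_b(1+\Delta z)$. Hence

$$
\frac{\psi(z)}{\psi(0)}=\frac1{1+\Delta z}=\int_0^\infty dE\,e^{-E}e^{-\Delta Ez}.
$$

We insert $f(-a)=2a\sum_{k\ge1}e^{-2ka}$ into (16). The conformal expression for $g$ is at most $\psi(0)$, so omitting $|y|>Y$ lowers $I_0$ by at most $2\psi(0)/(e^{\pi Y}-1)$. Relative to the conformal pressure at $x$,

$$
\frac{P_x}{P_{\rm conf}}\ge2\Delta(1+\Delta)\sum_{k\ge1}\frac1{(1+2k\Delta)^2}-\frac{2(1+\Delta)}{e^{\pi Y}-1}.\tag{26}
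$$

Causality gives only $1-\Delta^2$. The choice $Y=1/\Delta$ uses the input only for $|\arg\beta|\le\pi/8$ and $|\beta|\le2^{1/4}\beta_b$.

| $T_x/T_b$ | $\Delta$ | causality | (26), $Y=1/\Delta$ | (26), $Y=\infty$ |
|---|---|---|---|---|
| 0.82 | 1/2 | 0.75 | 0.96 | 0.96 |
| 0.71 | 1 | 0 | 0.75 | 0.93 |

At the temperature where the causality bound from $b$ becomes empty, (26) still guarantees three quarters of the conformal pressure.

We turn to the isentropic trajectories. If $x$ lies on the trajectory through $b$, then $n_x/s_x=n_b/s_b$. In this case $\rho_b=\rho_x=\rho$ is the ratio of the values of $w/s$ at $x$ and at $b$. Since $w_x/w_b=\rho\,s_x/s_b$, the two sides of (2) are compatible only if

$$
(\rho^2-1)\Big(\frac{s_x}{\rho\,s_b}-1\Big)\ge\Xi,\qquad\Xi=\frac2{w_b}\big(\rho\,T_xI_0+T_bI_1\big).\tag{27}
$$

Both $\rho=\rho_b$ and $\Xi$ are fixed by the data at $b$ and the coordinates of $x$. As $s_x>0$, *the trajectory cannot pass through any point with $\rho<1$ and $\Xi\ge1-\rho^2$.* The causality condition, $\Xi=0$, excludes no point in this way.

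Finally we consider the speed of sound. Along an isentrope $c_s^2=d\ln(w/s)/d\ln s$. Its average over $\ln s$ between $b$ and $x$, mixed phases included, is therefore $\bar c_s^{\,2}=\ln\rho/\ln(s_x/s_b)$. Solving (27) for $s_x/s_b$, separately for $\rho>1$ and $\rho<1$, gives in both cases

$$
\frac1{\bar c_s^{\,2}}\ge1+\frac1{\ln\rho}\ln\Big(1+\frac\Xi{\rho^2-1}\Big).\tag{28}
$$

The second term is positive, so (28) is strictly stronger than $\bar c_s^{\,2}\le1$.

For the conformal example at $\mu=0$, $\Delta=1$ and $Y=\infty$, equation (15) gives $I_0=(\pi^2/4-2)\,\psi(0)$ and $I_1=(1-\pi^2/12)\,\psi(0)$. Hence $\Xi=\pi^2/48$ and $\bar c_s^{\,2}\le0.40$, against a conformal value of $1/3$.

At short distances, (14) and (24) give

$$
\Xi\ge(c_s^{-2}-1)(\rho-1)^2\,[1-O(d)] .
$$

Inserting this into (28) yields

$$
\bar c_s^{\,2}\le\frac{2c_s^2}{1+c_s^2}+O(d),\tag{29}
$$

where $c_s$ is the speed of sound at $b$. The error term is controlled by the data at $b$ alone. In particular, it does not depend on the distance to the next phase transition. For the minimum value $c_s^2\approx0.13$ found in [2], the leading term is $0.23$.

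## V. Summary

We have derived bounds on the QCD equation of state that are strictly stronger than those from stability and causality [5–7]. They carry information from the regime where lattice and functional results [1–3] are reliable to arbitrary $T$ and $\mu$, across any phase transition. The main results are the pressure window (2), the bound (19) on first-order transitions, and the constraints (27)–(29) on the isentropes and the speed of sound.

These results are inequalities, and they do not determine the EoS or locate the CEP. Compared with [7] they need one more assumption, the absence of zeros along a segment through $b$, imposed in boosted frames as well when $\rho\neq1$. Zero-freeness is the usual justification for Taylor expansions, but it does not follow from the real EoS alone.

The gain is small when the segment is short. For $Y\ll1$ and nearly quadratic input, $I_0\approx\psi''(0)Y/\pi$. This is to be expected near the crossover, where Başar and Skokov find a candidate singularity at $T\approx(141\pm9i)$ MeV for $\mu=0$ [14].

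All numbers above are evaluations of closed formulas for the stated inputs. We have not evaluated the bounds on lattice or Dyson-Schwinger data. At fixed temperature, (13) reduces that task to computing the quark number density at complex chemical potential.

## References

1. S. Borsányi et al., Phys. Rev. Lett. 126, 232001 (2021).
2. Y. Lu, F. Gao, Y.-x. Liu and J. M. Pawlowski, arXiv:2310.18383.
3. Y. Lu, F. Gao, Y.-x. Liu and J. M. Pawlowski, arXiv:2504.05099.
4. T. D. Cohen, Phys. Rev. Lett. 91, 032002 (2003).
5. O. Komoltsev and A. Kurkela, Phys. Rev. Lett. 128, 202701 (2022).
6. T. Gorda, A. Kurkela and T. Malik, arXiv:2611.14331.
7. D. Mroczek, arXiv:2612.33592.
8. I. I. Hirschman, J. Analyse Math. 2, 209 (1952); L. Grafakos, *Classical Fourier Analysis*, Sec. 1.3.
9. D. Sutter, M. Berta and M. Tomamichel, Commun. Math. Phys. 352, 37 (2017).
10. L. Gavassino, M. Antonelli and B. Haskell, Phys. Rev. Lett. 128, 010606 (2022).
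11. L. Giusti and H. B. Meyer, JHEP 01 (2013) 140.
12. C. N. Yang and T. D. Lee, Phys. Rev. 87, 404 (1952).
13. W. Bergweiler and A. Eremenko, arXiv:1409.4640, Theorem 1 and Appendix.
14. G. Başar and V. V. Skokov, arXiv:2606.12622.
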